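\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathsf m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A $C^1$ pseudo-arc attractor]{A $C^1$ pseudo-arc attractor with a physical measure of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

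\begin{abstract}
We construct a $C^1$ diffeomorphism of the disc whose global attractor is a pseudo-arc. The diffeomorphism is transitive on the attractor, and Lebesgue almost every orbit is distributed according to a single invariant measure, which has positive entropy. No such example exists in class $C^{1+\alpha}$. Thus chaotic pseudo-arc attractors, which \v Cin\v c and Oprocha constructed for homeomorphisms and asked for in the $C^1$ category, do occur for diffeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show that the pseudo-arc can be a chaotic attractor of a diffeomorphism. A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are nested or disjoint. It is \emph{arc-like} if it admits real-valued continuous maps with arbitrarily small fibres. Up to homeomorphism, the pseudo-arc is the only nondegenerate continuum with both properties \cite{Bing}. It contains no arc, so it leaves no room for the unstable curves from which the familiar strange attractors are built.

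\v Cin\v c and Oprocha \cite{CO} used the Barge--Martin construction \cite{BM} to obtain disc homeomorphisms with transitive pseudo-arc attractors. These carry measures that are physical with respect to suitable Oxtoby--Ulam measures. They asked for a $C^1$ counterpart, and explained why their method cannot give one: an interval map whose inverse limit is the pseudo-arc has entropy $0$ or $\infty$ \cite{Mouron}. Boro\'nski, \v Cin\v c and Oprocha \cite{BCO} produced pseudo-arc homeomorphisms of every finite entropy, but the Denjoy--Rees technique \cite{Rees,BCL} behind their result gives no differentiability. On the smooth side, Handel \cite{Handel} realised the pseudo-circle as an attractor of a $C^\infty$ diffeomorphism, with zero entropy. Boro\'nski, Clark and Oprocha \cite{BClO} observed that the known examples suggest zero entropy for all hereditarily indecomposable invariant continua of smooth maps.

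\subsection{Statement of the results}

Let $D\subset\R^2$ be a closed round disc. The \emph{basin} of an invariant measure $\mu$ is the set of points whose empirical measures converge to $\mu$. The measure is \emph{physical} if its basin has positive area.

\begin{thm}\label{thm:main}
There are a $C^1$ diffeomorphism $\Phi\colon D\to D$ and a pseudo-arc $\Lambda\subset\Int D$ of zero area with the following properties.
\begin{enumerate}[(a)]
\item Every orbit in $\Int D$ converges to $\Lambda$, and $\Lambda$ is the intersection of a decreasing sequence of closed discs $U_n$ with $\Phi(U_n)\subset\Int U_n$.
\item $\Phi|_\Lambda$ is transitive.
\item $\Lambda$ carries an invariant probability measure $\mu$ of positive entropy whose basin contains $\Int D\setminus\Lambda$. In particular, $\mu$ is the only physical measure of $\Phi$.
\end{enumerate}
\end{thm}

The regularity cannot be raised on the H\"older scale. This is a standard consequence of Pesin theory.

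\begin{prop}\label{prop:sharp}
Let $\Phi$ be a $C^{1+\alpha}$ surface diffeomorphism, $\alpha>0$. Let $U$ be compact with $\Phi(U)\subset\Int U$. If $\Phi$ has positive entropy on $\Lambda=\bigcap_{n\ge0}\Phi^n(U)$, then $\Lambda$ contains an arc.
\end{prop}

\begin{proof}
By the variational principle and Ruelle's inequality, some ergodic measure on $\Lambda$ has a positive Lyapunov exponent. A small unstable arc through a typical point (see \cite{Katok}) has all its backward iterates in $U$, so it lies in $\Lambda$.
\end{proof}

All periodic points of our example lie in $\Lambda$, and the unstable manifold of a saddle would be contained in $\Lambda$. So $\Phi$ has positive entropy and no hyperbolic periodic saddle, and Katok's horseshoe theorem \cite{Katok} fails for it. For the failure of $C^1$ Pesin theory in higher dimensions, see \cite{BCS}.

The attractors of \cite{CO} come in families and have the shadowing property. We construct a single map, we do not obtain shadowing, and we do not claim that $\mu$ is ergodic.

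\begin{que}
Can a transitive pseudo-arc attractor of a $C^1$ diffeomorphism have the shadowing property?
\end{que}

\subsection{Ideas of the proof and outline of the paper}

As in the method of Anosov and Katok \cite{AK}, we take a limit of periodic maps $f_n$ conjugate to rotations. The map $f_n$ has period $q_n$ and exponentially many distinguishable orbits. During one period of $f_{n+1}$, a thin band is folded many times, as in a horseshoe, and is then unfolded again. Each fold is very large in the coordinates of the band. It is nevertheless a $C^1$-small perturbation, because it is made while $f_n$ has stretched the band. This use of stretching goes back to Ma\~n\'e (see \cite{Bochi}).

Two difficulties arise. First, unfolding repeats the information produced by folding, which would halve the entropy at every step. We keep two bands at each step, which reveal complementary digits of the same Cantor set. The bands of the next step are folded inside one of them and unfolded inside the other.

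Second, the band must be crooked at every time, which requires zigzags at very many nested scales. Making them one after another would take too long. In Section~\ref{sec:crooked} we make all of them at once, by an isotopy whose length does not depend on the number of scales.

Section~\ref{sec:levels} contains the passage from $f_n$ to $f_{n+1}$. In Section~\ref{sec:arc} we make the invariant discs shrink to a pseudo-arc. The spiral used there is in the spirit of Lewis's periodic homeomorphisms of arc-like continua \cite{Lewis}. Section~\ref{sec:limit} completes the proof of Theorem~\ref{thm:main}.

\section{Crookedness at all scales by an isotopy of bounded length}\label{sec:crooked}

\subsection{General preliminaries}

The letter $C$ denotes absolute constants. For a diffeomorphism $g$, let $\|g\|$ be the supremum of the norms of $Dg$, $(Dg)^{-1}$ and $D^2g$. For $x\in\R$, let $\bar x$ be the nearest point of $[0,1]$. The \emph{column} over an interval $I$ is $I\times\R$.

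The \emph{length} of an isotopy generated by vector fields $v_s$ is $\int\sup\|Dv_s\|\,ds$. Length is invariant under conjugation by similarities. An isotopy of length $L$ consists of $e^L$-Lipschitz maps. It can be cut into $N$ steps whose derivatives are within $e^{L/N}-1$ of the identity.

\begin{defn}
Let $0\le a<a'<1/2$. A continuous function $u\colon X\to\R$ is \emph{$(a,a')$-crooked on $X$} if every path in $X$ from $\{u\le a\}$ to $\{u\ge1-a\}$ visits $\{u>1-a'\}$ and afterwards visits $\{u<a'\}$.
\end{defn}

The next lemma is a form of the classical criterion of \cite{Bing,KM}.

\begin{lem}\label{lem:hi}
Let $\Lambda\subset\Int D$ be a continuum. Suppose that each function in a dense subset of $C(D)$ is $(0,0.4)$-crooked on some neighbourhood of $\Lambda$. Then $\Lambda$ is hereditarily indecomposable.
\end{lem}

\begin{proof}
Suppose that subcontinua $A,B$ intersect, and that $a\in A\setminus B$ and $b\in B\setminus A$. Choose $u$ in the dense set with $u(a)<0$, $u(b)>1$, $u<0.6$ on $A$ and $u>0.4$ on $B$. A path from $a$ to $b$ which stays very near $A$ and then very near $B$ contradicts crookedness.
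\end{proof}

\begin{defn}
A \emph{tooth} of scale $\ell$ is a closed interval of length $100/\ell$. In the affine coordinate $X\in[0,100]$ on a tooth, its two \emph{slots} are $[20,21]$ and $[79,80]$. A \emph{layout} $\cT$ is a nonempty finite family of teeth of one scale, whose tenfold enlargements are disjoint and lie in $(0,1)$.

The \emph{tooth map} of $\cT$ is the continuous map $\tau\colon[0,1]\to[0,1]$ which is affine on slots, equals $1$ between the two slots of each tooth, and vanishes elsewhere. The inverse $d$ of the restriction of $\tau$ to a slot is called a \emph{digit}. We identify $d$ with this slot.
\end{defn}

For layouts $\cT,\cS$, let $\cT\cS$ consist of the teeth $d(T)$, where $d$ is a digit of $\cT$ and $T\in\cS$. Since teeth are symmetric, this is a layout whose digits are the compositions $dd'$. In particular, $\cT^K$ has scale $\ell^K$ and tooth map $\tau^K$.

\subsection{The rearrangement}

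In this subsection $\cT$ is a layout of $N$ teeth of length $b=100/\ell$. The functions $g_1,\dots,g_p\in C([0,1])$ oscillate by at most $0.01$ on each enlarged tooth, and
\begin{equation}\label{eq:sparse}
N^2\,3^p\,b\le10^{-4}.
\end{equation}
The rectangles $[0,1]\times T$, $T\in\cT$, are called \emph{rows}.

\begin{lem}\label{lem:one}
There are a map $\psi\colon[0,1]\to[0,1]$, a layout $\cS^*$ of scale $\ell$, smooth isotopies $\zeta^\pm_s$ $(0\le s\le1)$ supported in $(0,1)^2$, and a smooth function $a$ with $a(0)=0$ and $a(1)=1$, such that:
\begin{enumerate}[(i)]
\item Every $g_i\circ\psi$ is $(0.15,0.25)$-crooked on $[0,1]$. The map $\psi$ sends each $I\in\cS^*$ isometrically onto a tooth of $\cT$, and each tooth is so obtained at least once with the orientation preserved.
\item Near each \emph{block} $I\times T$, with $I\in\cS^*$ and $T\in\cT$, the map $\zeta^\pm_s$ is a rigid motion. Its angle is $0$ if $\psi|_I$ is increasing, and $\pm\pi a(s)$ otherwise.
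\item Let $(x,z)$ lie in a row, and let $x'$ be the first coordinate of $\zeta_1^\pm(x,z)$. On blocks, $x'=\psi(x)$. Off blocks, $x'$ lies in no tooth of $\cT$ and $|g_i(x')-g_i(\psi(x))|\le0.01$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\psi=\id$ and treat the functions $g_i$ in turn. There are finitely many minimal intervals on which $g_i\circ\psi$ passes between the values $0.15$ and $0.85$, and their interiors are disjoint. In each of them choose a point with value in $(0.15,0.25)$ and a point with value in $(0.75,0.85)$, in the same order as the corresponding endpoints. By the oscillation bound, we can choose them with $\psi$-images outside the enlarged teeth. Precompose $\psi$ with a path which runs three times between these two points. This makes $g_i\circ\psi$ crooked, and crookedness survives later precompositions.

The final path crosses each tooth at most $3^p$ times. Reparametrise it so that it is smooth, equals the identity near $0$ and $1$, and has the following property. The intervals mapped onto teeth have length $b$ and are evenly spread, and $\psi$ has slope $\pm1$ on their threefold enlargements. By \eqref{eq:sparse} these intervals form a layout $\cS^*$. This proves (i).

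We now describe $\zeta^+$. Surround each block by the concentric disc of radius $b$. These discs will move rigidly. In two thin strips along the vertical sides of the square, all motion will be vertical.

First translate the rows vertically until they are at least $1/(2N)$ apart. Then apply a vertical shear which raises the successive discs of each row by $10b$ each. There is room for this by \eqref{eq:sparse}. Now every disc lies in its own horizontal slab, and the centre line of each row is an ascending staircase. Within its slab, translate each disc horizontally until its block lies over $\psi(I)$. Then rotate by $+\pi$, simultaneously, all the discs for which $\psi|_I$ is decreasing. The centre line now passes below such a disc before entering it, and above it after leaving.

Consider a curve $x\mapsto(\psi(x),h(x))$ which follows the horizontal diameters of the discs, and whose height increases between them. Between two consecutive discs, this curve and the present centre line run in the same simply connected region. That region is the slab between the centres of the discs, with the discs removed. The same holds before the first disc and after the last one. Hence an isotopy fixing the discs takes the centre line to this curve, with its parametrisation.

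Finally, precede all of this by a vertical isotopy which fixes the blocks and makes the rows very thin outside the discs and the side strips. If they are thin enough, (iii) holds. For $\zeta^-$, use descending staircases and rotate by $-\pi$.
\end{proof}

For each tooth of $\cT$ choose one $I\in\cS^*$ which $\psi$ translates onto it. These intervals form a layout $\cS$, with a bijection $\cS\to\cT$. The bijection extends to digits and to the layouts $\cS^K,\cT^K$.

\begin{prop}\label{prop:Z}
There is a constant $L_0$ with the following property. For every $K\ge1$ there is an isotopy supported in $(0,1)^2$, of length at most $L_0$, whose generating field has second derivatives at most $L_0\ell^K$. Its final map $Z$ satisfies the following, where $W=[0,1]\times\bigcup\cT^K$.
\begin{enumerate}
\item[(Z1)] For $I\in\cS^K$ and $T\in\cT^K$, the map $Z$ translates $I\times T$ into the column over the tooth of $\cT^K$ corresponding to $I$.
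\item[(Z2)] $DZ=\pm\id$ at each point of $W$ which is mapped into a column over a tooth of $\cT^K$.
\item[(Z3)] For all $i$ and $0\le k<K$, the function $(x,z)\mapsto g_i(\tau^k\bar x)$ is $(0.1,0.3)$-crooked on $Z(W)\cup\{x\notin[0,1]\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Each block contains four squares of the form slot $\times$ slot. The digits identify each of them with $[0,1]^2$ by a similarity. Run $\zeta^+$ in the unit square. At the same time run a copy of $\zeta^+$ or $\zeta^-$ in each of these moving squares, and continue in this way to depth $K$.

Choose the signs from the top down. If a square has total angle $0$, use the copy whose rotating blocks turn by $+\pi a(s)$ relative to it. If it has total angle $\pi a(s)$, use the copy whose rotating blocks turn by $-\pi a(s)$. Then every square, at every depth, has total angle $0$ or $\pi a(s)$.

Consider a point and the smallest square containing it. The derivative of the velocity field there is the angular velocity of this square, plus a conjugate by a similarity of the derivative of the field of $\zeta^\pm$. Both terms are bounded independently of $K$. The bound on second derivatives follows by scaling. Properties (Z1) and (Z2) follow by induction from Lemma~\ref{lem:one}.

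For (Z3), take a path as in the definition of crookedness. Pass to a subpath with the same end values of $\tau^k\bar x$, along whose interior $\tau^k\bar x$ lies strictly between these values.

If $k=0$, the subpath lies in the image of one row. The deeper copies move points only within blocks. Hence $g_i(x)$ differs by at most $0.02$ from $g_i\circ\psi$ evaluated on the preimage path, and Lemma~\ref{lem:one}(i) applies.

If $k\ge1$, then $0<\tau\bar x<1$ along the interior, because $\tau(0)=\tau(1)=0$. So the subpath stays over one slot, and hence in the image of one of the squares. There $\tau x$ is the first coordinate of the copy of $[0,1]^2$. This remains true after a half turn, since teeth are symmetric. We conclude by induction on $K$, which we run for both choices of the top sign.
\end{proof}

\subsection{Model folds}\label{sub:model}

In the plane with coordinates $(x,z)$, put
\[
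\cR=[-1000,1000]^2,\quad \cR'=[-100,100]^2,\quad \cB=[-1000,10]\times[-1,2],\quad \cL=\cB\cap\{x\le-5\}.
\]
We call $\cR$ the \emph{room} and $\cB$ the \emph{band}. Fix the following three smooth diffeomorphisms, each with an isotopy from the identity. The first two exist because an orientation-preserving embedding of a disc extends to a compactly supported diffeomorphism.

The map $\m$ makes a hairpin. It is supported in the interior of $[0,100]\times[-50,50]$, with coordinates $(X,z)$. It equals $(20+z,10-X)$ on $[19,22]\times[-1,2]$, and $(80-z,X-90)$ on $[78,81]\times[-1,2]$. It sends $[22,78]\times[-1,2]$ into $\{-20\le z<-11\}$. It sends the two remaining parts of $[0,100]\times[-1,2]$ into $\{-10<z\le2\}$. For a layout $\cT$, let $\m_\cT$ act as $\m$ on $T\times[-50,50]$ for each $T\in\cT$.

The map $\rho$ lays the hairpins flat. It is supported in $\cR'$ and equals $(-10-z,x)$ on $[0,1]\times[-20,2]$. It sends the rest of $\cB$ into $\cL$. On $\cL$ it has the form $(\rho_0(x),z)$ with $0<\rho_0'\le1$.

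The \emph{parking map} $\Pi$ is the time-one map of a leftward horizontal flow supported in $\cR$. On $\cR'$ it is the translation by $(-500,0)$.

\begin{obs}\label{obs:fold}
Let $\cT$ have scale $\ell$. The map $\rho\circ\m_\cT$ sends $\cB$ into itself, and its first coordinate $x'$ satisfies $\bar x'=\tau(\bar x)$ there. Over a slot $d$ it is affine, with $x'=d^{-1}(x)$ and derivative $\operatorname{diag}(\pm\ell,\pm1/\ell)$. Points with $x'\in[0,1]$ come from slots and land in rows of $\cT$. Points which lie over no tooth land in $\cL$.
\end{obs}

We need two isotopies of logarithmic length. First, $\m_\cT$ is the end of an isotopy in $\cR'$ of length $C\log\ell$. Indeed, contract $[0,1]\times[-50,50]$ vertically by the factor $1/\ell$, apply similar copies of $\m$, and undo the contraction.

Second, let $\varphi$ be a diffeomorphism of $[-100,100]$ which is the identity near the ends. Suppose $e^{-L}\le\varphi'\le10$ with $L\ge1$, and $\varphi'\le1$ on $[-100,10]$. Cut off in $z$ the vector field of the isotopy $(1-s)\id+s\varphi$. This gives an isotopy in $\cR'$ of length at most
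\[
C\int_0^1\frac{ds}{1-s+se^{-L}}\le CL.
\]
Its maps are horizontal and $1$-Lipschitz on $\cB$. We call its final map the \emph{horizontal contraction} $\varphi$.

\section{Periodic approximations which fold and unfold}\label{sec:levels}

\subsection{Structures of level $n$}

Let $\A=(\R/\mathbb Z)\times(-\infty,3]$, with coordinates $(\theta,r)$ and the flat metric. Let $R_\alpha$ be the rotation of $\A$ by $\alpha$. We identify $\A$ with the punctured disc $D\setminus\{0\}$ by the $1$-Lipschitz map $(2\pi)^{-1}e^{2\pi(r-3+i\theta)}$. Derivatives are estimated in $\A$. Upper bounds for diameters and areas in $\A$ pass to $D$.

Take $\alpha_0=1/q_0$ with $q_0$ large. Choose $\alpha_n=p_n/q_n$ so that
\[
p_{n+1}q_n-p_nq_{n+1}=1,\qquad e^{\sqrt{q_n}}\le M_n:=q_{n+1}/q_n\le e^{\sqrt{q_n}}+1.
\]
The limit $\alpha_\infty$ is irrational. Put $\beta_n=1/q_n$, $\eta_n=1/M_n$ and $\delta_n=2^{-n}$. When $n$ is fixed we omit it, and primes refer to level $n+1$. We will repeatedly use that, for large $q_0$,
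\begin{equation}\label{eq:scales}
\exp(Cq^{1/4})\ll M,\qquad \exp(q^C)\,q'^{\,C}\ll\exp(q'^{1/4}),\qquad \sqrt{q'}\ll\beta M.
\end{equation}

For $0\le t<q$, \emph{sector $t$} is the set of points $(t\alpha+y/q,r)$ with $0\le y\le1$. We use $(r,y)$ as coordinates on it. Its \emph{margins} are the points with $y\notin[\beta/2,1-\beta/2]$. Its two \emph{zones} and \emph{boxes} are
\[
Y_A=[\beta,\tfrac12-\beta],\qquad Y_B=[\tfrac12+\beta,1-\beta],\qquad Q_v=[-\eta,1+\eta]\times Y_v\quad(v=A,B).
\]
The centres of the zones are $y_A=1/4$ and $y_B=3/4$. Fix a diffeomorphism $c=c_n$ of $\R$ which is the identity on $[0,1]$ and maps $[-1000,1000]$ into $(-\eta/2,1+\eta/2)$. We choose it with derivative in $[\eta/C,1]$ and second derivative at most $C/\eta$.

\begin{defn}
A \emph{structure of level $n$} consists of the following data:
\begin{itemize}
\item a smooth diffeomorphism $H$ of $\A$, equal to the identity near $r=-\infty$;
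\item a layout $\cT$ of scale $\ell$, and a time $t^*\in(0,q)$;
\item $\lceil\sqrt q\rceil$ \emph{near times} in $(0,t^*)$, and as many \emph{far times} in $[t^*,q)$.
\end{itemize}
Writing $H_t(r,y)$ for the restriction of $H$ to sector $t$, we require:
\begin{enumerate}
\item[(H1)] $\|H\|\le\exp(q^3)$. On sector $0$, on all margins and on $\{r\le-1\}$, we have $\|H\|\le\exp(q^{1/4})$.
\item[(H2)] At near times, $(x,z)\mapsto H_t(c(x),z/(5000M))$ is a similarity on the set corresponding to $c([-1000,1000])\times Y_v$, for each $v$.
\item[(H3)] At far times, $(X,z)\mapsto H_t(X/\ell^2,z/(5000M))$ is a similarity on the set corresponding to $J\times Y_v$, for each slot $J$ and each $v$.
\end{enumerate}
We put $f_n=HR_\alpha H^{-1}$ and $U_n=H(\{r\le1+\eta\})\cup\{0\}$.
\end{defn}

At level $0$, let $\cT$ be one tooth of scale $e^{100q_0}$ centred at $1/2$. Let $1,\dots,2\lceil\sqrt{q_0}\rceil$ be the near times followed by the far times. In these sectors let $H$ be supported in $\{-1<r<2\}$, off the margins, and let it contract the boxes as (H2) and (H3) require. Let $H=\id$ in all other sectors.

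\subsection{From one level to the next}\label{sub:step}

We are given a structure of level $n$, with $\ell\le e^{100q}$, and a \emph{rearrangement} $(\cS,Z)$. This is either the trivial one $(\cT,\id)$, or a pair satisfying (Z1) and (Z2) with $\cT,\cS$ in place of $\cT^K,\cS^K$. In the latter case the isotopy to $Z$ must have length at most $q^{1/8}$, and its field must have second derivatives at most $e^{200q}$. We will define
\[
H'=H\circ\kappa\circ V\circ S .
\]

\subsubsection*{The change of rotation number}
On the part of sector $i$ where $r\ge-1$ and $\beta/4\le y\le1-\beta/4$, let $\kappa$ be the rotation by $-i/(qq')$. Interpolate it to the identity at the sides of the sector and on $\{r\le-2\}$. We do this so that $\kappa$ preserves $r$, is independent of $r$ for $r\ge-1$, and satisfies $\|\kappa-\id\|_{C^2}\le Cq^3/M$.

Since $\alpha'=\alpha+1/(qq')$, the new sector $t=jq+i$ (with $0\le i<q$) begins at $i\alpha+j/q'+i/(qq')$. The times $jq,\dots,jq+q-1$ form \emph{pass $j$}. We say that the pass \emph{runs in zone $w$} if $[j/M,(j+1)/M]\subset Y_w$. In that case $\kappa$ maps the new sector $jq+i$, for $r\ge-1$, onto the strip $j/M\le y\le(j+1)/M$ of sector $i$.

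Each new sector contains two rooms, with charts $(x,z)\mapsto(r,y)=(c(x),y_v+z/5000)$ for $v=A,B$. Suppose that a pass runs in a zone and that $i$ is a near time. By (H2), $H\kappa$ is then a similarity in these charts. If $i$ is a far time, then by (H3) it is a similarity over each slot, in the coordinates $(\ell^2x,z)$.

\subsubsection*{The static map}
The map $S=S_2S_1S_0$ is given by the same formula in every new sector, so it commutes with $R_{\alpha'}$. It is supported in $\{-\eta<r<1+\eta\}$. Put $\vartheta=\exp(-q^4)$ and $I=[-\eta/2,1+\eta/2]$. Take increasing diffeomorphisms $R^0,R^-,R^+$ supported in $(-\eta,1+\eta)$, with
\[
R^0=c\text{ on }I,\qquad R^-(I)\subset(-\eta,-\eta/2),\qquad R^+(I)\subset(1,1+\eta).
\]

Let $S_1(r,y)=(R_y(r),y)$. Here $R_y=R^0$ on the new zones, $R_y=R^-$ within $3\beta'/4$ of $\{0,\frac12,1\}$, and $R_y$ is a convex combination of the two in between. We allow one variant, the step \emph{with lanes}. In this variant, as $y$ crosses a margin towards the side of the sector, $R_y$ passes strictly monotonically from $R^-$ to $R^+$.

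The map $S_2$ preserves $r$, and is the identity within $\beta'/2$ of $y\in\{0,\frac12,1\}$. For $r\in I$, it acts on the $\beta'/4$-neighbourhood of $Y'_v$ by $y\mapsto y_v+\vartheta(y-y_v)/5000$.

The map $S_0$ is used only for the physical measure. It preserves $r$, and is supported in $\{r>1+\eta/2\}$, off the margins. Whenever $R^-(r)\in[0,1]$, it sends $[\beta',1-\beta']$ into $[\frac12-\beta'/2,\frac12+\beta'/2]$.

Standard cut-off functions give $\|S\|\le\exp(Cq^4)q'^{\,C}$. On the new box $Q'_v$, the map $S$ is
\begin{equation}\label{eq:S}
(r,y)\mapsto(x,z)=(r,\vartheta(y-y_v))\quad\text{in the chart of room }v.
\end{equation}
The set $S(\{r\le1+\eta/2\})$ meets the rooms only in their bands. The set $S(\{r\le0\})$ meets them only in $\cB\cap\{x\le0\}$.

\subsubsection*{The new layout}
Put
\[
m=\lfloor(\tfrac12-3\beta)M\rfloor,\qquad k=2m+1+q^4,\qquad \cT'=\cT\cS^{k-1},\qquad \ell'=\ell^k .
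\]
Since $(1-7\beta)M\le k\le M$, at every level we have
\begin{equation}\label{eq:ell}
e^{50q}\le\ell\le e^{100q},\qquad\#\cT\le2^q .
\end{equation}
Define
\[
G=Z\rho\,\m_{\cT\cS},\qquad X^A_1=G,\qquad X_1^B=Z\rho\,\m_\cT,\qquad X^v_{j+1}=GX^v_j .
\]
Put $D^A_j=2j$ and $D^B_j=2j-1$. A new slot is a word $d_1d_2\cdots d_k$, and we identify digits of $\cS$ with the corresponding digits of $\cT$. Let $j\le m$ and $D=D_j^v$. By Observation~\ref{obs:fold} and (Z1), the map $X^v_j$ is affine over this slot, with derivative $\operatorname{diag}(\pm\ell^D,\pm\ell^{-D})$. Its image lies over the slot $d_{D+1}$ of $\cT$. We say that $X_j^v$ \emph{displays} $d_{D+1}$. Thus room $A$ displays the digits numbered $3,5,\dots,2m+1$, and room $B$ those numbered $2,4,\dots,2m$.

\subsubsection*{The moves}
The map $V$ is the identity outside the rooms. In room $v$ of the new sector $t$ it is a diffeomorphism $V^v_t$, called the \emph{state}. We start from $V_0^v=\Pi$. The state changes only during passes which run in a zone, by composition with successive pieces of isotopies.

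An isotopy assigned to a pass is divided into pieces of equal length among the near times of level $n$. The only exception is the isotopy of $\m_{\cT\cS}$ in (3) below, which is divided among the far times, after rescaling each tooth to $[0,100]$. An \emph{inner move} is an isotopy in $\cR'$ conjugated by $\Pi$.

Put $\eps=\vartheta/(5000M')$. The two rooms follow the same timetable, and in zone $A$ it is as follows.
\begin{enumerate}
\item By an inner move reach $\Pi\varphi$. Here $\varphi$ is a horizontal contraction such that $\varphi\circ c_{n+1}$ is affine of slope $\eps$ on $[-1000,1000]$, and $\varphi'\le C\vartheta$ on $[-\eta',1+\eta']$. Wait for $\lceil\sqrt{q'}\rceil$ passes, then undo this move.
\item By an inner move reach $\Pi X_1^v$.
\item Make $m$ \emph{display passes}. At the near times of the first one apply $\Pi^{-1}$. At the near times of each later one apply $\Pi$, then the inner move $Z\rho$, then $\Pi^{-1}$. At the far times of each but the last one apply $\m_{\cT\cS}$.
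\item Apply $\Pi$. By an inner move reach $\Pi\varphi X^v_m$, where now the horizontal contraction $\varphi$ has slope $\eps\ell^{2(k-D^v_m)}<1$ on $[0,1]$. Wait for $\lceil\sqrt{q'}\rceil$ passes, then undo this move.
\end{enumerate}
In zone $B$, starting from $\Pi X_m^v$, make $m$ display passes which undo (3). The first applies $\Pi^{-1}$ at its near times. Each later one applies $(Z\rho)^{-1}$, between $\Pi$ and $\Pi^{-1}$, at its near times, and $\m_{\cT\cS}^{-1}$ at its far times. Then apply $\Pi$ and undo (2). The final state is again $\Pi$.

The inner moves in (1), (2) and (4) have length $O(\sqrt{q'})$, and we perform length at most $1$ per pass. By \eqref{eq:scales} the timetable fits into the zones. No pass uses length more than $q^{1/4}$.

In each waiting pass of (1) and (4), select a time which is a near time of level $n$. These are, respectively, the new near times and the new far times. Let $t'^*$ be the end of the wait in (1), so that $t'^*\le2\beta q'$.

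At any time, level $n+1$ is in one of three conditions:
\begin{itemize}
\item \emph{parked}, if the state is $\Pi$ composed with a map supported in $\cR'$;
\item \emph{deployed}, if the state is $X^v_j$ followed by part of the isotopy of $\m_{\cT\cS}$;
\item \emph{in transit}, while $\Pi^{\pm1}$ is being applied.
\end{itemize}
Transit occurs only between the first and last near times of level $n$. In each display pass, the level is deployed from time $t^*$ of level $n$ onwards. For each $j\le m$, the state $X_j^v$ has one display pass in each zone.

\begin{obs}\label{obs:left}
In a step without lanes, $VS$ maps $\{r\le0\}$ into itself. In a parked sector it maps $\{r\le1+\eta/2\}$ into $\{r\le0\}$. With lanes, both statements hold off the margins. A sector which is not parked belongs to a pass running in a zone.
\end{obs}

\begin{prop}\label{prop:step}
The data above form a structure of level $n+1$. We have $H'=H\kappa$ on $\{r\ge1+\eta\}$ and on $\{r\le-\eta\}$, so that $U_{n+1}\subset\Int U_n$. Moreover $f_{n+1}=P_nE_nf_n$, where
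\[
\|E_n-\id\|_{C^1}\le M^{-1/2},\qquad\|P_n-\id\|_{C^1}\le Cq^{-1/4},
\]
and $P_n$ is supported in the $H$-images of the boxes at near and far times.
\end{prop}

\begin{proof}
Each state is a composition of at most $q'$ maps of norm at most $\exp(C\sqrt{q'})$. This gives the first bound in (H1). On the new sector $0$, on the new margins and on $\{r\le-1\}$, the map $V$ acts on the image of $S$ as $\Pi$ or as the identity. So the second bound follows from \eqref{eq:scales}.

By \eqref{eq:S} and the choice of $\varphi$ in (1) and (4), the maps in (H2) and (H3) for level $n+1$ are similarities into a room. At the selected times $H\kappa$ is a similarity on that room. This proves (H2) and (H3).

Put $E=\kappa R_{\alpha'}\kappa^{-1}R_\alpha^{-1}$ and $E_n=HEH^{-1}$. The map $E$ is $Cq^3/M$-close to the identity in $C^1$, and it moves points by at most $3/q'$. A direct substitution shows that it is the identity where $r\ge-1$ and $\beta/3\le y\le1-\beta/3$, in every sector except sector $0$. So only the second bound in (H1) is involved in the conjugation, and $\|E_n-\id\|_{C^1}\le C\exp(3q^{1/4})q^3/M\le M^{-1/2}$.

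Since $S$ commutes with $R_{\alpha'}$, we have $f_{n+1}=P_nE_nf_n$, where $P_n$ is the conjugate by $H\kappa$ of the map acting as $V^v_t(V^v_{t-1})^{-1}$ in the rooms of sector $t$. Each of these maps is a piece of an isotopy of length at most $q^{-1/4}$, in coordinates in which $H\kappa$ is a similarity. Their supports are disjoint. The estimate for $P_n$ follows.
\end{proof}

The next lemma says that the image of a box is very close to a curve. Write $\gamma^n_{t,v}(x)=H_t(x,y_v)$ for $x\in[0,1]$.

\begin{lem}\label{lem:thin}
At every level $n\ge1$ the following hold.
\begin{enumerate}[(a)]
\item $|H_t(r,y)-\gamma^n_{t,v}(\bar r)|\le\delta_n$ on $Q_v$, and $\gamma^n_{t,v}$ oscillates by at most $\delta_n$ on each enlarged tooth.
\item $H$ is $\exp(q^{1/4})$-Lipschitz on $\{r\le0\}$.
\item Between the first and last near times, $\diam H_t(Q_v)\le\delta_n$.
\item The images of all the boxes have total area at most $\delta_n$.
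\end{enumerate}
\end{lem}

\begin{proof}
We prove this at level $n+1$. We first claim that every state $V_t^v$ satisfies
\begin{equation}\label{eq:state}
|\partial_zV_t^v|\le e^{Cq}\ \text{ and }\ |\det DV_t^v|\le e^{Cq}\ \text{ on }\cB,\qquad\|DV_t^v\|\le e^{Cq}\ \text{ on }\cB\cap\{x\notin(0,1)\}.
\end{equation}
A state is the identity or some $X^v_j$, followed by maps which are $e^{Cq}$-Lipschitz on the image of the band. So it suffices to treat $X^v_j$.

Follow a point of $\cB$ through the successive folds. Call a step regular if the point lies over a slot of the fold and is then taken by $Z$ into a column over a tooth of $\cT$. By Observation~\ref{obs:fold} and (Z2), a regular step has a diagonal derivative with determinant $\pm1$ which contracts vertical vectors. After the first irregular step, the point reaches $\cL$ within two steps. It stays in $\cL$, where $G$ is $1$-Lipschitz. Each single step is $e^{Cq}$-Lipschitz, and a point with $x\notin(0,1)$ has no regular step. This proves \eqref{eq:state}.

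Now use \eqref{eq:S} and $\|H\|\le\exp(q^3)$. Vertical segments of $Q'_v$ have images of diameter at most $\exp(q^3+Cq)\vartheta$. Horizontal segments of $Q'_v$ outside $0<r<1$ have images of diameter at most $\exp(q^3+Cq)\eta'$. Over an enlarged new tooth, $X_j^v$ is affine with slope at most $\ell^{2m}$, so the oscillation is at most $\exp(q^3+Cq)\ell^{-q^4}$. This gives (a).

Statement (b) follows from the last part of \eqref{eq:state} and from \eqref{eq:scales}. In (c) the state is the one reached in (1), which leaves the box with diameter at most $C\vartheta$ in the room. Finally, the area in (d) is at most $\exp(2q^3+Cq)\vartheta$.
\end{proof}

\section{The invariant discs shrink to a pseudo-arc}\label{sec:arc}

We group the levels into stages. Each stage makes the invariant disc nearly arc-like, and makes one given function crooked on it.

\begin{prop}\label{prop:stage}
Suppose the levels up to some $b\ge1$ have been constructed, and let $u\colon D\to\R$ be Lipschitz. Put $\delta=\delta_b$ and $r_0=-2\eta_{b+1}$. The construction can be continued to a level $e\ge b+3$ so that the following hold, where $F=H_{b+1}$.
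\begin{enumerate}[(i)]
\item There are continuous maps $\chi\colon U_e\to[0,\infty)$ and $\sigma\colon[0,\infty)\to F(\{r\le r_0\})$ with $|\sigma\chi(z)-z|\le C\delta$ for all $z\in U_e$.
\item The area of $U_e$ is at most $C\delta$.
\item If $\Lip(u)\delta$ is less than a certain absolute constant, then $u$ is $(0,0.4)$-crooked on $U_e$.
\end{enumerate}
At level $e$ the map $H_e$ is precomposed with an extra diffeomorphism commuting with $R_{\alpha_e}$. It is the identity on $\{r\ge1+\eta_{e-1}\}$, and off the margins on $\{r\ge0\}$. Conditions (H1)--(H3) and Lemma~\ref{lem:thin} remain true.
\end{prop}

\subsection{Construction of a stage}

Make the step to level $b+1$ with lanes, and all later steps without lanes. Use the trivial rearrangement up to level $e-1$. Let $\tau$ be the tooth map of $\cT_b$. Then $\cT_{e-1}=\cT_b^K$ for some $K$.

If $\Lip(u)\delta$ is small as in (iii), apply Proposition~\ref{prop:Z} to $\cT_b$ and the $2q_b$ functions $u\circ\gamma^b_{i,w}$. Its hypotheses follow from Lemma~\ref{lem:thin}(a) and \eqref{eq:ell}. Since $L_0$ does not depend on $K$, the pair $(\cS^K,Z)$ is a rearrangement at level $e-1$ once $e$ is large. Use it for the last step. If $\Lip(u)\delta$ is not small, use the trivial rearrangement. Call the resulting map $H^0$.

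We have $H^0=F\Psi$, where $\Psi$ is the composition of the maps $\kappa VS$ of the steps after level $b+1$. The map $\Psi$ changes $\theta$ by at most $C/q_{b+2}$, and it preserves $r$ on $\{r\le r_0\}$.

The following choices depend only on $F$. Take $r_1<-2$ such that $F(\{r\le r_1+1\})$ has diameter at most $\delta$ in $D$. Take an integer $T_0\ge3(r_0-r_1)/\eta_{b+1}$. Let $T$ be a smooth nondecreasing function with $T=0$ for $r\le r_1$ and $T=T_0$ for $r\ge r_0$, which stays within $1$ of the affine interpolation in between.

Choose $\omega>0$ so that $T$ varies by at most $\eta_{b+1}$ on intervals of length $4\omega$. Let $\phi$ be a smooth self-map of $[r_1,r_0]$, equal to the identity near the ends, which is $\omega$-crooked in the usual sense \cite{MT}. This means that, going from any $s$ to any $s'$, the map $\phi$ first comes within $\omega$ of $\phi(s')$ and afterwards within $\omega$ of $\phi(s)$.

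In the sectors of level $e$, with $\beta=\beta_e$, define three maps commuting with $R_{\alpha_e}$.
\begin{itemize}
\item The map $S_3$ preserves $y$ and does not increase $r$. It is the identity off the margins, on $\{r\ge1+\eta_{e-1}\}$, and near $r=-\infty$. For $y\notin[\beta/4,1-\beta/4]$ it pushes $\{r\le1+\eta_e\}$ into $\{r\le r_1\}$.
\item The map $S_4$ is supported in $(r_1,r_0)\times(0,1)$. On $[r_1,r_0]\times[\beta/4,1-\beta/4]$ its radial coordinate is within $\omega$ of $\phi(r)$. To obtain it, compress this rectangle onto a thin neighbourhood of its centre line, except very near its ends. Then apply a fixed diffeomorphism taking the centre line to a curve $(\phi(r),h(r))$. We make the image so thin that these images, over all sectors, have total area at most $\delta/\|F\|^2$.
\item The map $S_5$ is the twist $(\theta,r)\mapsto(\theta+T(r),r)$.
\end{itemize}
Put $H_e=H^0S_5S_4S_3$. This does not change $f_e$.

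The norm of $S_5S_4S_3$ is at most $q_e^C$ for large $e$. This map is the identity on the boxes and maps $\{r\le0\}$ into itself. It sends sector $0$, the margins and $\{r\le-1\}$ into themselves or into $\{r\le r_0\}$, where $H^0=H_{e-1}\kappa$. Hence (H1)--(H3) and Lemma~\ref{lem:thin} persist, by \eqref{eq:scales}.

Apart from the origin, $U_e$ is contained in $H^0S_5(\Omega)$, where $\Omega$ is the union of $\{r\le r_1\}$ and $q_e$ disjoint \emph{legs}
\[
S_4\big([r_1,1+\eta_e]\times[\beta/4,1-\beta/4]\big),
\]
one in each sector. The circle $r=r_0$ cuts each leg into a \emph{lower part} and an \emph{upper part}.

\subsection{Proof of Proposition~\ref{prop:stage}}

We first show that the upper part of a leg can be lifted to the curve $F(\cdot,r_0)$.

\begin{lem}\label{lem:upper}
Let $\Sigma$ be the upper part of the leg whose sector begins at the angle $\theta_0$. There are continuous maps $\xi\colon\Sigma\to[0,1]$ and $\lambda\colon[0,1]\to[0,1]$, with $\xi=0$ on $\{r=r_0\}$ and $\lambda(0)=0$, such that
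\[
|H^0(z)-F(\theta_0-\lambda(\xi(z)),r_0)|\le C\delta\qquad(z\in\Sigma).
\]
Under the hypothesis of (iii), every path in $\Sigma$ with $\xi>0$ in its interior, which goes from $\{uH^0\le0.05\}$ to $\{uH^0\ge0.95\}$, visits $\{uH^0>0.6\}$ and afterwards $\{uH^0<0.4\}$.
\end{lem}

\begin{proof}
Let $\cN=F(\{|\theta-\theta_0|\le C/q_{b+2},\ r_0\le r\le0\})$. By Lemma~\ref{lem:thin}(b), $\diam\cN\le\delta$. Follow $\Sigma$ down through the coordinates of the levels $e,e-1,\dots,b+1$. By Observation~\ref{obs:left}, a point which has $r\le0$ at one of these levels has its final image in $\cN$.

If one of the levels $b+2,\dots,e$ is parked in the sector that we meet, then $H^0(\Sigma)\subset\cN$. Otherwise, at each level from $b+1$ to $e-1$, the image of $\Sigma$ lies in the union of one box and $\{r\le0\}$.

Suppose that level $b+1$ is parked. Then its box has an image of diameter at most $\delta$, by Observation~\ref{obs:left} and Lemma~\ref{lem:thin}(b) at level $b$. Suppose instead that one of the levels $b+1,\dots,e$ is in transit. Then the box of the preceding level has an image of diameter at most $\delta$, by Lemma~\ref{lem:thin}(c). In all these cases the connected set $H^0(\Sigma)$ has diameter at most $C\delta$. We take $\xi=0$ and $\lambda=0$.

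It remains to consider the case in which all the levels $b+1,\dots,e$ are deployed. Let $b\le n\le e-2$, and write $\cT_n=\cT_b^{K_n}$. By Observation~\ref{obs:fold}, the map $X^v_j$ of level $n+1$ acts on $\bar x$ as $\tau^{DK_n}$, where $D=D^v_j<K_{n+1}/K_n$. The subsequent part of the isotopy of $\m$ moves points only within columns over teeth of $\cT_n$. So Lemma~\ref{lem:thin}(a) gives, for the sectors and zones that we meet,
\[
|\gamma^{n+1}(x)-\gamma^n(\tau^{DK_n}x)|\le C\delta_n .
\]
The exponents add up to some $k\le K-1$. Hence $|\gamma^{e-1}-\gamma\circ\tau^k|\le C\delta$, where $\gamma=\gamma^b_{i,w}$ for some $i,w$.

For $z\in\Sigma$, apply $S$ and then the maps $X_j^v$ of level $e$ in their rooms. Let $x(z)$ be the radial coordinate of the resulting point, and put $\xi(z)=\tau^k(\overline{x(z)})$. We claim that
\begin{equation}\label{eq:xi}
|H^0(z)-\gamma(\xi(z))|\le C\delta .
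\end{equation}
If $x(z)\ge-\eta_{e-1}$, this follows from Lemma~\ref{lem:thin}(a) at level $e-1$. Otherwise $\xi(z)=0$, and both $H^0(z)$ and $\gamma^{e-1}(0)$ lie in $\cN$.

A path with $\xi>0$ in its interior is sent into one room. Its image lies in $Z(W)\cup\{x\notin[0,1]\}$, by Observation~\ref{obs:fold}. So the last assertion of the lemma follows from (Z3) and \eqref{eq:xi}.

To define $\lambda$, consider the sector of level $b+1$ that we meet. The angle $\theta_0$ lies in it, off its margins. Decrease $\theta$ from $\theta_0$ to the side of this sector. The point $F(\theta,r_0)$ stays in the image of the box $(i,w)$ of level $b$. By Observation~\ref{obs:left}, its radial coordinate there is at most $0$ until $\theta$ enters the margin. In the lane it then increases strictly to a value greater than $1$.

For $x\ge\eps_1$, let $\lambda(x)$ be the decrease in $\theta$ at which this coordinate equals $x$. Interpolate $\lambda$ linearly to $0$ on $[0,\eps_1]$. For small $\eps_1>0$, Lemma~\ref{lem:thin}(a) gives $|F(\theta_0-\lambda(x),r_0)-\gamma(x)|\le C\delta$. Together with \eqref{eq:xi}, this proves the lemma.
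\end{proof}

Define the spiral
\[
\sigma(s)=F\big(s,\ r_1+(r_0-r_1)\min(s/T_0,1)\big),\qquad s\ge0 .
\]
We define $\chi$ on $\Omega$ and transfer it to $U_e$ by $H^0S_5$. Put $\chi=0$ on $\{r\le r_1\}$ and at the origin. On the leg whose sector begins at $\theta_0\in[0,1)$, put
\[
\chi=\begin{cases}\max(\theta_0+T(r)-1,\,0)&\text{on the lower part},\\ \theta_0+T_0-1-\lambda(\xi)&\text{on the upper part}.\end{cases}
\]
This function is continuous.

On a lower part, $H^0S_5$ is within $\delta$ of $F(\theta_0+T(r),r)$, by Lemma~\ref{lem:thin}(b). By the choice of $T_0$ and $r_1$, this point is within $C\delta$ of $\sigma(\chi)$. On an upper part, the same conclusion follows from Lemma~\ref{lem:upper}. This proves (i).

The lower parts and $\{r\le r_1\}$ contribute area at most $C\delta$. The images of the upper parts lie in $F(\{r_0\le r\le0\})$ and in the images of the boxes of level $b+1$. So (ii) follows from Lemma~\ref{lem:thin}(b) and (d).

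For (iii), take a path in $U_e$ from $\{u\le0\}$ to $\{u\ge1\}$. By (i), $\chi$ takes different values at its ends. Pass to a subpath with the same end values of $\chi$, along whose interior $\chi$ lies strictly between them. By (i) again, $u\le0.05$ at the start of this subpath and $u\ge0.95$ at its end.

The interior of the subpath avoids $\{\chi=0\}$, so it lies in one leg. On this leg $\chi$ attains its maximum on the circle $r=r_0$, so the interior avoids that circle too. Hence the subpath lies in a lower part or in an upper part.

In an upper part, $\chi$ is not maximal along the interior. So $\xi>0$ there, and Lemma~\ref{lem:upper} applies. In a lower part, we use the crookedness of $\phi$. The coordinate $r$ first comes within $3\omega$ of its final value, and afterwards within $3\omega$ of its initial value. By the choice of $\omega$, Lemma~\ref{lem:thin}(b) and (i), the function $u$ first exceeds $0.6$ and afterwards falls below $0.4$. \qed

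\section{Entropy, transitivity and the physical measure}\label{sec:limit}

\subsection{The limit map}

Choose a sequence of Lipschitz functions in which every member of some dense countable subset of $C(D)$ occurs infinitely often. Construct level $1$, and then apply Proposition~\ref{prop:stage} to these functions in turn.

By Proposition~\ref{prop:step}, the distances $\|f_{n+1}f_n^{-1}-\id\|_{C^1}$ are summable. So $f_n$ converges in $C^1$ to a diffeomorphism $f$ of $\A$. Each $f_n$ is a rotation near $r=-\infty$, and our identification of $\A$ with the punctured disc is logarithmic. Hence the convergence also holds in $C^1(D)$, and $f$ is a $C^1$ diffeomorphism of $D$.

The disc $U_n$ is invariant under $f_N$ for all $N\ge n$. So $\Lambda=\bigcap U_n$ is an $f$-invariant continuum. By Proposition~\ref{prop:stage} it is arc-like and has zero area. By Lemma~\ref{lem:hi} it is hereditarily indecomposable. The next lemma shows that it is nondegenerate, so $\Lambda$ is a pseudo-arc.

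For a slot $J$ of level $n$, put $\Gamma_n(t,v,J)=(H_n)_t(J\times Y_v)$.

\begin{lem}\label{lem:orbit}
For all $n$, $J$ and $v$ there is a point $z(J,v)\in\Lambda$ with $f^{t-t^*}(z(J,v))\in\Gamma_n(t,v,J)$ for all $t^*\le t<q_n$.
\end{lem}

\begin{proof}
Suppose that pass $j$ is a display pass running in zone $v$, in which room $v'$ displays the digit $J$ of a new slot $J'$. The isotopy of $\m_{\cT\cS}$ preserves the column over $J$. Hence
\begin{equation}\label{eq:nest}
\Gamma_{n+1}(jq+i,v',J')\subset\Gamma_n(i,v,J)\qquad(t^*\le i<q),
\end{equation}
and these times $jq+i$ are at least $t'^*$. Such $J'$, $v'$ and $j$ exist for every $J$ and $v$. Iterating, we find for every $N$ a point of $U_N$ whose $f_N$-orbit has the required property. Take a limit point.
\end{proof}

Let $\eps_0>0$ be the distance in $D$ between the two sets $\Gamma_0(q_0-1,A,J)$ corresponding to the two slots of level $0$. Say that two slots of level $n$ are \emph{$v$-separated} if their sets $\Gamma_n(t,v,\cdot)$ are at least $\eps_0$ apart for some $t\ge t^*$.

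\begin{lem}\label{lem:count}
There is $h>0$ such that every level $n\ge1$ has at least $e^{hq_n}$ pairwise $A$-separated slots.
\end{lem}

\begin{proof}
We construct sets $\mathcal C_n$ of slots, any two of which are $A$-separated or $B$-separated. Let $\mathcal C_0$ consist of both slots of level $0$. Let $\mathcal C_{n+1}$ consist of the words with $d_2,\dots,d_{2m+1}\in\mathcal C_n$, all other digits being fixed.

Two such words differ in some digit, and their two values of this digit are $w$-separated for some $w$. The digit is displayed by room $A$ if its number is odd, and by room $B$ if it is even. It is displayed in each zone, in particular in zone $w$. By \eqref{eq:nest}, the words are $A$-separated in the first case and $B$-separated in the second.

Thus $\#\mathcal C_{n+1}=(\#\mathcal C_n)^{2m}$. Since $2m/M\ge1-7\beta_n$ and $\sum\beta_n<\infty$, the numbers $q_n^{-1}\log\#\mathcal C_n$ are bounded below by some $2h>0$. Fixing the even digits leaves $(\#\mathcal C_{n+1})^{1/2}$ pairwise $A$-separated words.
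\end{proof}

\begin{lem}\label{lem:trans}
The map $f|_\Lambda$ is transitive.
\end{lem}

\begin{proof}
Fix $\eps>0$ and consider a stage which starts at a large level $b$. Let $\Delta\subset U_b$ be the closed disc bounded by the curve $F(\{r=r_0\})$. Since $\Lambda$ is nowhere dense, every point of $U_b$ is within $\eps$ of the complement of $U_b$. Hence every point of $\Delta$ is within $\eps$ of $\partial\Delta$. By Proposition~\ref{prop:stage}(i), every point of $\Lambda$ is within $2\eps$ of $\partial\Delta$.

The continuum $\Lambda$ contains the origin. By Lemma~\ref{lem:orbit} it also contains points outside $\Delta$. So there is a point $z\in\Lambda\cap\partial\Delta$.

On the annulus $|r-r_0|\le\eta_{b+1}/2$ we have $H_{b+2}=F\kappa$. In these coordinates $f_{b+2}$ is the rotation $R_{\alpha_{b+2}}$. The boxes of any level at near and far times lie in boxes of the preceding level at near times. Hence the maps $P_n$ with $n\ge b+2$ are supported in the images of the boxes of level $b+1$, away from this annulus. The maps $E_n$ with $n\ge b+2$ move points by at most $2M_{b+2}^{-1/2}$ in total.

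By (H1) for $F$, it follows that in these coordinates $f$ is within $M_{b+2}^{-1/3}$ of the rotation on this annulus. So for $q_{b+2}$ iterates the orbit of $z$ stays within $q_{b+2}M_{b+2}^{-1/3}$ of a periodic orbit of the rotation. That orbit is $1/q_{b+2}$-dense in its circle. By Lemma~\ref{lem:thin}(b), the orbit of $z$ comes within $\eps$ of every point of $\partial\Delta$.

Thus $\Lambda$ contains $3\eps$-dense orbits for every $\eps>0$. Since $\Lambda$ has no isolated points, Baire's theorem gives a dense forward orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

On $\{r\ge1+\eta_n\}$ we have $H_N=H_n\kappa_n\cdots\kappa_{N-1}$ for all $N>n$. These maps converge in $C^1$. In the limit we obtain a $C^1$ diffeomorphism
\[
H_\infty\colon(\R/\mathbb Z)\times(1,3]\to D\setminus\Lambda
\]
which conjugates $R_{\alpha_\infty}$ to $f$. Let $\nu_r$ be the image under $H_\infty$ of Lebesgue measure on the circle at height $r$.

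\subsubsection*{The measure}
Let $\nu(J,v)$ be the empirical measure of the orbit segment in Lemma~\ref{lem:orbit}. The space of pairs of probability measures on $\Lambda$ is compact. Cover it by finitely many small sets, and apply the pigeonhole principle to the families of Lemma~\ref{lem:count}, letting the mesh tend to zero slowly.

Along a subsequence of levels, this gives families of at least $e^{hq_n/2}$ pairwise $A$-separated slots on which $\nu(J,v)$ converges uniformly to an invariant measure $\mu_v$, for $v=A,B$. The corresponding points $z(J,A)$ form $(q_n-t^*,\eps_0/2)$-separated sets. Misiurewicz's proof of the variational principle \cite[Theorem~8.6]{Walters} shows that any limit of the averaged empirical measures of such sets has entropy at least their exponential growth rate. So $\mu_A$ has entropy at least $h/2$. Entropy is affine, and therefore
\[
\mu=\tfrac12(\mu_A+\mu_B)
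\]
has positive entropy.

For each level $n$ in the subsequence, pick a slot $J$ of the family and a point $x\in J$. In the step from level $n$, let $r_n\in(1+\eta_n/2,1+\eta_n)$ be the solution of $R^-(r_n)=x$. We claim that $\nu_{r_n}\to\mu$.

By the definition of $S_0$, the map $S$ sends all but a proportion $2\beta_{n+1}$ of the circle $r=r_n$ to the circle $r=x$, between the two rooms of each new sector. There $V$ is the identity. The later maps $\kappa$ change angles by only $O(1/q_{n+2})$. All but a proportion $O(\beta_n)$ of the new sectors belong to passes running in zones, and they are shared evenly among the pairs $(i,v)$.

So, up to a mass tending to zero, $\nu_{r_n}$ is spread evenly over the sets $\Gamma_n(i,v,J)$. These sets have diameter at most $3\delta_n$ by Lemma~\ref{lem:thin}(a). For $i\ge t^*$ they contain the points of the orbit segments, and $t^*/q_n\to0$. The claim follows.

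\subsubsection*{The attractor}
Let $a$ be a smooth function on $(1,3]$ which is positive on $(1,3)$ and vanishes at $3$. Define $\Phi=f$ on $\Lambda$, and
\[
\Phi\big(H_\infty(\theta,r)\big)=H_\infty\big(\theta+\alpha_\infty,\ r-a(r)\big)\qquad(r>1).
\]
The derivative of $H_\infty$ is uniformly continuous on each compact annulus. So if $a$ and its derivative are small enough, and tend to zero fast enough as $r\to1$, then $\Phi f^{-1}$ is a $C^1$ limit of diffeomorphisms equal to the identity near $\Lambda$. For such $a$, the map $\Phi$ is a $C^1$ diffeomorphism of $D$.

The coordinate $r$ decreases to $1$ along every orbit in $\Int D\setminus\Lambda$. This proves (a), and (b) is Lemma~\ref{lem:trans}.

It remains to choose $a$ so that (c) holds. Renumber the radii $r_n$ of the subsequence consecutively, and fix a metric for the weak* topology. The rotation $R_{\alpha_\infty}$ is uniquely ergodic. So there are disjoint intervals $I_n$ around $r_n$, and integers $N_n$, with the following property. Every orbit segment of length $N_n$ which stays over $I_n$ has empirical measure within $1/n$ of $\nu_{r_n}$. This holds for every choice of $a$.

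First fix $a$ outside the intervals $I_n$, taking it very small compared with their lengths. This bounds by some $L_n$ the time an orbit spends between $I_n$ and $I_{n+1}$. Then make $a$ so small near $r_n$ that every orbit crossing $I_n$ stays over it for at least $n(L_n+N_n+N_{n+1})$ iterates. This is compatible with the required smallness of the derivative of $a$.

Take any orbit in $\Int D\setminus\Lambda$, and cut its stay over each $I_n$ into segments of length $N_n$. Up to any given time, the complete segments account for all but a proportion of the iterates which tends to zero. Their empirical measures tend to $\mu$. Hence the orbit lies in the basin of $\mu$. Since $\Lambda$ has zero area, this basin has full Lebesgue measure, and (c) follows. \qed

\end{document}
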